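\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\ttr}{\tau^{\rm trial}}
\newcommand{\xtr}{\xi^{\rm trial}}
\newcommand{\amin}{\alpha^{\rm min}}
\newcommand{\yls}{y^{\rm ls}}

\begin{document}

\title{Inexact Stochastic Sequential Quadratic Optimization:\\ Sharp Conditions for Convergence and Linear Solves of Fixed Accuracy}
\author{Claude}
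\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two algorithms are analyzed for minimizing an expectation subject to deterministic nonlinear equations, using one stochastic gradient and one inexact linear solve per iteration. The first is the method of Curtis, Robinson, and Zhou, whose known guarantee is conditioned on the merit parameter settling at a small enough value. This conditioning is removed, and necessary and sufficient conditions are given for the stationarity error to vanish almost surely. With bounded variance and a prescribed square-summable step size sequence $\{\beta_k\}$, it vanishes on every problem if and only if the model reduction constant satisfies $\sigma_u<1/2$ and $\sum_k\beta_k/\sqrt{k+1}=\infty$. For $\sigma_u>1/2$, inexact solves can stall the method even when the noise is bounded. The second algorithm is new. It converges almost surely, and at the rate of the stochastic gradient method, although each iteration only reduces one residual by an arbitrary fixed factor. Two MINRES iterations per step suffice.
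\end{abstract}

\section{Introduction}\label{sec.intro}

We study sequential quadratic optimization (SQO) methods for the problem
\begin{equation}\label{prob}
  \min_{x\in\R^n}\ f(x)\quad\text{s.t.}\quad c(x)=0,\quad\text{with}\quad f(x)=\E[F(x,\omega)],
\end{equation}
where $f:\R^n\to\R$ and $c:\R^n\to\R^m$ are smooth and $m\le n$. The constraints and their Jacobian can be evaluated, whereas $\nabla f$ is known only through unbiased estimates of bounded variance. Our interest is in large problems, for which the linear system defining a step is solved approximately by an iterative method such as MINRES \cite{PS}.

Curtis, Robinson, and Zhou \cite{CRZ} extended the stochastic SQO method of \cite{BCRZ} to this setting. Their algorithm, called SISQO, updates a merit parameter $\tau_k$ adaptively and takes step sizes of order $\beta_k\tau_k$, where $\{\beta_k\}$ is chosen by the user. Their main theorem says that an expected average of a stationarity measure is asymptotically $O(\beta)$ when $\beta_k\equiv\beta$, and tends to zero when $\sum\beta_k=\infty$ and $\sum\beta_k^2<\infty$. It has two restrictive hypotheses. First, it is conditioned on an event $E_{\tau,\rm low}$, in which $\tau_k$ is eventually constant and below a threshold determined by the true gradients, and the gradient estimates are assumed to remain unbiased after conditioning on this event. Second, the residuals of the linear system must be $O(\beta_k)$, so the solves become arbitrarily accurate as $\beta_k\to0$. (We refer throughout to the July 2021 version \cite{CRZ}; a revision appeared as \cite{CRZ24}.)

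Later work has dealt with the first hypothesis by restricting the noise or by changing the method. For exact solves, the complexity bound of \cite{COR} controls the adaptive merit parameter with high probability under sub-Gaussian noise. Almost-sure convergence is proved in \cite{CJW} for a merit parameter that is fixed at a small value, and in \cite{FNMK} for a trust-region method whose merit parameter is assumed to stabilize, as it does for bounded noise. O'Neill \cite{ONeill} removes the merit parameter from the algorithm and uses separate normal and tangential step sizes, and O'Neill and Tang \cite{OT} extend this approach to inexact solves and rank-deficient Jacobians. Wang, Fang, and Na \cite{WFN} prove almost-sure convergence under heavy-tailed noise for a momentum method with prescribed trust-region radii. These results do not say whether SISQO itself converges.

As for the second hypothesis, a fixed relative residual, or forcing term, suffices for deterministic Newton methods \cite{DES}. In stochastic SQO, loose solves have been combined with growing samples \cite{BBZ}. With one sample per iteration, Na and Mahoney \cite{NM} use a fixed number of steps of a sketching solver, whose output is linear in the right-hand side once the sketches are drawn. The output of a Krylov method is not linear in the right-hand side, so stopping it early turns noise into bias. We know of no single-sample SQO method that tolerates an arbitrary solver with an arbitrary fixed forcing term.

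\subsection{Contributions}

(i) We prove a bound for SISQO that involves no conditioning, and deduce that the stationarity error of the whole sequence tends to zero almost surely on the event $\{\sum\beta_k\tau_{k-1}=\infty\}$ (Theorem~\ref{th.bound}). This event contains $E_{\tau,\rm low}$ when $\sum\beta_k=\infty$. The dual residual may be of order $\sqrt{\beta_k}$.

(ii) We determine when SISQO converges almost surely on every problem (Theorem~\ref{th.main}). With $\sigma_u$ denoting the constant in its model reduction condition, the answer is as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
sequence $\{\beta_k\}$ & noise & necessary and sufficient condition\\ \hline
prescribed, square-summable & bounded variance & $\sigma_u<1/2$ and $\sum\beta_k/\sqrt{k+1}=\infty$\\
prescribed, square-summable & bounded & $\sigma_u\le1/2$ and $\sum\beta_k=\infty$\\
adaptive rule \eqref{eq.rule} & bounded variance & $\sigma_u\le1/2$\\ \hline
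\end{tabular}
\end{center}
To our knowledge, these are the first almost-sure guarantees for a single-sample SQO method with an adaptive merit parameter that need nothing of the noise beyond unbiasedness and bounded variance, and nothing of the merit parameter. The threshold $1/2$ comes from the inexact solves. It is argued in \cite{CRZ}, by analogy with \cite{BCRZ}, that bounded noise keeps $\tau_k$ from vanishing. We show that this is false for every $\sigma_u>1/2$, a range that includes the value used in the experiments of \cite{CRZ}.

(iii) We show that SISQO with a fixed forcing term can fail, even when the solver is MINRES. We then give a new algorithm for which any fixed forcing term below one, with one solver call per iteration, yields both conclusions of the main theorem of \cite{CRZ} unconditionally, together with almost-sure convergence (Theorem~\ref{th.fixed}).

\subsection{Notation}

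All norms are Euclidean. We write $J=\nabla c^T$ and $J^+=J^T(JJ^T)^{-1}$, and a subscript $k$ indicates evaluation at the iterate $x_k$. The least-squares multiplier, the projected gradient, and our stationarity measure are
\[
  \yls(x)=-(J(x)^+)^T\nabla f(x),\qquad q(x)=\nabla f(x)+J(x)^T\yls(x),\qquad \chi(x)=\|q(x)\|^2+\bar c(x),
\]
where $\bar c(x)=\min\{\|c(x)\|,1\}$. Thus $q(x)\in\Null(J(x))$, and $\chi(x)=0$ exactly when $x$ is first-order stationary for \eqref{prob}. The letter $C$ denotes a positive constant that may change between occurrences. It depends only on $x_0$, the constants in the assumptions, and the scalar parameters of the algorithm, and not on $k$, $\{\beta_k\}$, the run, or the forcing term $\lambda$ introduced below.

\subsection{Organization}

Section~\ref{sec.alg} states the two algorithms and Section~\ref{sec.analysis} analyzes them. Section~\ref{sec.examples} contains the examples that establish necessity. Section~\ref{sec.conclusion} concludes.

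\section{Algorithms}\label{sec.alg}

We use the problem, noise, and Hessian assumptions of \cite{CRZ}, stated in terms of a filtration. Let $\Fcal_k$ be generated by everything determined before the gradient estimate $g_k$ is drawn, let $\E_k=\E[\,\cdot\,|\Fcal_k]$, and let $x_0$ be deterministic.

\begin{assumption}\label{ass.main}
The iterates of every run lie in an open convex set $\Xcal$ on which $f$ and $c$ are continuously differentiable, $f$ is bounded below, $\nabla f$ and $J$ are bounded and Lipschitz continuous with constants $L>0$ and $\Gamma>0$, and the singular values of $J$ are bounded away from zero. For Algorithm~\ref{alg.sisqo} only, $c$ is also bounded on $\Xcal$.
\end{assumption}

\begin{assumption}\label{ass.g}
The noise $w_k=g_k-\nabla f_k$ satisfies $\E_k[w_k]=0$ and $\E_k[\|w_k\|^2]\le M_g$ for all $k$.
\end{assumption}

\begin{assumption}\label{ass.H}
Each $H_k$ is symmetric and $\Fcal_k$-measurable, $\|H_k\|\le M_H$, and $u^TH_ku\ge\zeta\|u\|^2$ for all $u\in\Null(J_k)$, where $\zeta>0$.
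\end{assumption}

The law of $w_k$ may depend on $k$ and on the past. We call the noise \emph{bounded} if $\|w_k\|$ is bounded by a constant, and we write $G_k=1+\|w_k\|$. Unlike \cite{CRZ}, we do not assume that the dual iterates are bounded.

Before drawing $g_k$, both algorithms compute a normal direction $v_k\in\Range(J_k^T)$ that satisfies, for a fixed $\epsilon_c\in(0,1]$, the Cauchy decrease condition
\begin{equation}\label{eq.cauchy}
  \Delta_k:=\|c_k\|-\|c_k+J_kv_k\|\ \ge\ \epsilon_c\Big(\|c_k\|-\min_{\alpha\in\R}\|c_k-\alpha J_kJ_k^Tc_k\|\Big).
\end{equation}
Both obtain the rest of the step from linear systems with the matrices
\[
  A_k=\begin{bmatrix}H_k&J_k^T\\J_k&0\end{bmatrix}.
\]

\subsection{The SISQO algorithm}

The parameters are $\sigma_u,\sigma_c,\kappa,\eta,\epsilon_\tau,\epsilon_\xi\in(0,1)$, $\epsilon_r\in(\sigma_c,1)$, $\epsilon_u\in(0,\zeta)$, $\theta\ge0$, and positive numbers $\kappa_\rho,\kappa_r,\kappa_u,\kappa_v,\tau_{-1},\xi_{-1}$. Given a dual iterate $y_k$ and a pair $(u_k,\delta_k)$ returned by the solver, define
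\begin{gather*}
  \begin{bmatrix}\rho_k\\r_k\end{bmatrix}=A_k\begin{bmatrix}u_k\\\delta_k\end{bmatrix}+\begin{bmatrix}g_k+H_kv_k+J_k^Ty_k\\0\end{bmatrix},\qquad d_k=v_k+u_k,\\
  Q_k=\max\{u_k^TH_ku_k,\epsilon_u\|u_k\|^2\},\qquad D_k=\|c_k\|-\|c_k+J_kd_k\|.
\end{gather*}
The pair must satisfy
\begin{gather}
  \|\rho_k\|\le\kappa\min\big\{\|(g_k+J_k^T(y_k+\delta_k),c_k)\|,\ \|(g_{k-1}+J_{k-1}^Ty_k,c_{k-1})\|\big\},\label{eq.dual}\\
  \|\rho_k\|\le\kappa_\rho\sqrt{\beta_k}\quad\text{and}\quad\|r_k\|\le\kappa_r\beta_k,\label{eq.tol}\\
  \|u_k\|\le\kappa_u\|v_k\|\quad\text{or}\quad\big\{u_k^TH_ku_k\ge\epsilon_u\|u_k\|^2\ \text{and}\ (g_k+H_kv_k)^Tu_k+\tfrac12u_k^TH_ku_k\le\kappa_v\|v_k\|\big\},\label{eq.tan}
\end{gather}
where the second term in \eqref{eq.dual} is omitted for $k=0$. The \emph{model reduction condition} for a value $\tau$ is
\begin{equation}\label{eq.mr}
  -\tau g_k^Td_k+D_k\ \ge\ \sigma_u\tau Q_k+\sigma_c\Delta_k.
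\end{equation}
A pair satisfying \eqref{eq.dual}--\eqref{eq.tan} passes \emph{Test~1} if \eqref{eq.mr} holds for $\tau=\tau_{k-1}$, and passes \emph{Test~2} if $D_k\ge\epsilon_r\Delta_k>0$. It is \emph{acceptable} if it passes at least one test. The trial values of the adaptive parameters are
\[
  \ttr_k=\frac{(1-\sigma_c/\epsilon_r)D_k}{g_k^Td_k+Q_k},\qquad \xtr_k=\frac{-\tau_kg_k^Td_k+D_k}{\tau_k\|d_k\|^2},
\]
each being $\infty$ if its denominator is not positive. Let $\dec(s,t,\epsilon)$ equal $s$ if $s\le t$, and $\min\{(1-\epsilon)s,t\}$ otherwise.

\begin{algorithm}[ht]
\caption{SISQO \cite{CRZ}}\label{alg.sisqo}
\begin{algorithmic}[1]
\For{$k=0,1,\dots$}
  \State choose $H_k$, $v_k$, and $\beta_k\in(0,1]$ with $2(1-\eta)\beta_k\xi_{-1}\tau_{-1}\le\Gamma$, then draw $g_k$
  \State compute an acceptable pair $(u_k,\delta_k)$
  \State set $\tau_k\gets\tau_{k-1}$ if Test~1 is passed, and $\tau_k\gets\dec(\tau_{k-1},\ttr_k,\epsilon_\tau)$ otherwise
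  \State set $\xi_k\gets\dec(\xi_{k-1},\xtr_k,\epsilon_\xi)$ and $\amin_k\gets2(1-\eta)\beta_k\xi_k\tau_k/(\tau_kL+\Gamma)$
  \State choose $\alpha_k\in[\amin_k,\amin_k+\theta\beta_k^2]$ and set $x_{k+1}\gets x_k+\alpha_kd_k$
  \State choose $y_{k+1}$ with $\|g_k+J_k^Ty_{k+1}\|\le\|g_k+J_k^T(y_k+\delta_k)\|$
\EndFor
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg.sisqo} is slightly more permissive than the original, which requires $\|\rho_k\|\le\kappa_\rho\beta_k$ and caps $\alpha_k$ by a further quantity that is never below $\amin_k$. Hence our convergence results cover the original. The examples of Sections~\ref{sec.ex1} and~\ref{sec.ex2} are runs of the original, so our necessary conditions apply to it too. We take for granted that the solver returns an acceptable pair; sufficient conditions are given in \cite[Section~3.1]{CRZ}.

\subsection{An algorithm with solves of fixed accuracy}

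The second algorithm is given a solver that, for a system $\hat Az=\hat b$, returns some $z$ with
\begin{equation}\label{eq.forcing}
  \|\hat b-\hat Az\|\le\lambda\|\hat b\|,
\end{equation}
where $\lambda\in[0,1)$ is fixed. Nothing else is assumed about the solver, and $\lambda$ need not be known.

The leftover residual is kept, together with its matrix, as an unfinished system $(\hat A_k,e_k)$. In the next iteration it competes with the new system. One of the two is selected, with probability proportional to the norm of its right-hand side, and is rescaled so that its exact solution is an unbiased estimate of the sum of both solutions. We write $[z]_x$ for the first $n$ entries of $z$ and use the convention $0/0=0$.

\begin{algorithm}[ht]
\caption{Stochastic SQO with a fixed forcing term}\label{alg.fixed}
\begin{algorithmic}[1]
\Require $x_0$; a deterministic sequence $\{\beta_k\}\subset(0,1]$; $(\hat A_0,e_0)=(I,0)$
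\For{$k=0,1,\dots$}
  \State choose $H_k$ and $v_k$; set $\nu_k\gets\min\{1,\Delta_k/(2\Gamma\|v_k\|^2)\}$ and $s_k\gets\nu_kv_k$
  \State draw $g_k$; set $b_k\gets-\beta_k(g_k,0)\in\R^{n+m}$ and $\Lambda_k\gets\|b_k\|+\|e_k\|$
  \State with probability $\|e_k\|/\Lambda_k$, set $(\hat A_{k+1},\hat b_k)\gets(\hat A_k,\Lambda_ke_k/\|e_k\|)$
  \State otherwise, set $(\hat A_{k+1},\hat b_k)\gets(A_k,\Lambda_kb_k/\|b_k\|)$
  \State call the solver once on $\hat A_{k+1}z=\hat b_k$ to get $z_k$; set $p_k\gets[z_k]_x$ and $e_{k+1}\gets\hat b_k-\hat A_{k+1}z_k$
  \State set $x_{k+1}\gets x_k+s_k+p_k$
\EndFor
\end{algorithmic}
\end{algorithm}

The selection uses fresh randomness. With an exact solver, $e_k\equiv0$ and the algorithm is a two-step-size method of the kind introduced in \cite{ONeill}. Carrying a residual forward is the idea of error feedback \cite{SCJ}, but adding $e_k$ to $b_k$ would change the meaning of $e_k$ whenever $H_k$ changes. Randomization has been used to debias truncated solvers in \cite{FE,PWBPC}, with a random amount of work per solve. Replacing a sum by one rescaled term in order to keep a bounded memory is in the spirit of \cite{OTC}.

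\section{Analysis}\label{sec.analysis}

Assumptions~\ref{ass.main}--\ref{ass.H} are in force throughout. Section~\ref{sec.general} concerns both algorithms, Sections~\ref{sec.merit} and~\ref{sec.conv1} concern Algorithm~\ref{alg.sisqo}, and Section~\ref{sec.conv2} concerns Algorithm~\ref{alg.fixed}.

\subsection{General results}\label{sec.general}

By Assumption~\ref{ass.main}, the maps $J^+$, $\yls$, $q$, and $\chi$ are bounded and Lipschitz continuous on $\Xcal$. Let the columns of $Z_k$ be an orthonormal basis of $\Null(J_k)$, and put $W_k=Z_k(Z_k^TH_kZ_k)^{-1}Z_k^T$, with $W_k=0$ if $m=n$. Our first lemma collects standard facts.

\begin{lemma}\label{lem.la}
There is a constant $\omega_1>0$ such that the following hold for all $k$.
\begin{itemize}
\item[(a)] $\Delta_k\ge\omega_1\|c_k\|$ and $\|v_k\|\le C\|c_k\|$.
\item[(b)] If $A_k(u,\delta)=(a,b)$, then $u=W_ka+(I-W_kH_k)J_k^+b$. Moreover, $\|A_k\|+\|A_k^{-1}\|\le C$.
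\item[(c)] $\|W_k\|\le1/\zeta$, $W_kJ_k^T=0$, $W_k\nabla f_k=W_kq_k$, and $q_k^TW_kq_k\ge\|q_k\|^2/M_H$.
\end{itemize}
\end{lemma}
\begin{proof}
Taking $\alpha=\|J_k\|^{-2}$ in \eqref{eq.cauchy} gives $\Delta_k\ge\epsilon_c\sigma_{\min}(J_k)^2\|J_k\|^{-2}\|c_k\|$. Also $v_k=J_k^+J_kv_k$ and $\|J_kv_k\|\le2\|c_k\|$, which proves (a). Part (c) follows from $J_kZ_k=0$, $q_k\in\Null(J_k)$, and $\zeta I\preceq Z_k^TH_kZ_k\preceq M_HI$. For (b), write $u=J_k^+b+Z_ks$ and multiply the first block equation by $Z_k^T$ to find $s$. Then $\delta=(J_k^+)^T(a-H_ku)$, and the bound follows.
\end{proof}

The stationarity measure of \cite{CRZ} is $-\tau\nabla f_k^T(v_k-W_k(\nabla f_k+H_kv_k))+\Delta_k$ for some $\tau\le\tau_{-1}$. When $c$ is bounded, Lemma~\ref{lem.la} shows that its absolute value is at most $C\chi_k$. Our bounds on $\chi_k$ therefore apply to that measure as well.

The next lemma turns summability into convergence of the whole sequence. The crossing argument is classical; see, e.g., \cite{BT}.

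\begin{lemma}\label{lem.path}
Let $t_k\ge0$ be $\Fcal_k$-measurable with $\E\sum_kt_k^2<\infty$. Suppose that, almost surely, $\sum_kt_k\chi_k<\infty$ and
\[
  \|x_j-x_i\|\le o_i+C'\sum_{k=i}^{j-1}t_kG_k\quad\text{for all } j>i,
\]
where $C'$ is a constant and $o_i\to0$. Then, almost surely, $\chi_k\to0$ if $\sum_kt_k=\infty$, and $\{x_k\}$ converges if $\sum_kt_k<\infty$.
\end{lemma}
\begin{proof}
The martingale $\sum_kt_k(G_k-\E_kG_k)$ is bounded in $L^2$, so it converges almost surely. Since $\E_kG_k\le1+\sqrt{M_g}$, we obtain $\|x_j-x_i\|\le o_i'+C''\sum_{k=i}^{j-1}t_k$ with $o_i'\to0$. If $\sum t_k<\infty$, then $\{x_k\}$ is a Cauchy sequence. If $\sum t_k=\infty$, then $\liminf\chi_k=0$. Suppose that $\chi_i\ge2\varepsilon>0$ for infinitely many $i$, and for each such $i$ let $j>i$ be the first index with $\chi_j<\varepsilon$. Then $\varepsilon\sum_{k=i}^{j-1}t_k\le\sum_{k\ge i}t_k\chi_k\to0$, so $\|x_j-x_i\|\to0$. This contradicts $\chi_i-\chi_j>\varepsilon$, because $\chi$ is Lipschitz continuous.
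\end{proof}

\subsection{Merit parameter behavior}\label{sec.merit}

For Algorithm~\ref{alg.sisqo}, define $a_k=2(1-\eta)\xi_k\tau_k/(\tau_kL+\Gamma)$ for $k\ge-1$, so that $\amin_k=a_k\beta_k$. Parts (a) and (c) of the following lemma are essentially in \cite{CRZ}.

\begin{lemma}\label{lem.basic}
The following hold for all $k$.
\begin{itemize}
\item[(a)] Condition \eqref{eq.mr} holds for $\tau=\tau_k$.
\item[(b)] $\|u_k\|+\|d_k\|\le CG_k$.
\item[(c)] $a_k\le a_{k-1}$, $\tau_k/C\le a_k\le C\tau_k$, and $\amin_k\le\bar\alpha:=\Gamma/(\tau_{-1}L+\Gamma)<1$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is immediate under Test~1. Otherwise $\tau_k\le\ttr_k$ and $D_k\ge\epsilon_r\Delta_k>0$, so $\tau_k(g_k^Td_k+Q_k)\le(1-\sigma_c/\epsilon_r)D_k\le D_k-\sigma_c\Delta_k$, which implies \eqref{eq.mr}. By Lemma~\ref{lem.la},
\begin{equation}\label{eq.u}
  u_k=-W_k(q_k+w_k+H_kv_k-\rho_k)+(I-W_kH_k)J_k^+r_k,
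\end{equation}
and (b) follows from \eqref{eq.tol} and the boundedness of $c$. Next, $\|d_k\|^2\le C(\|u_k\|^2+\|c_k\|)$, while by (a) the numerator of $\xtr_k$ is at least $\sigma_u\epsilon_u\tau_k\|u_k\|^2+\sigma_c\omega_1\|c_k\|$. As $\tau_k\le\tau_{-1}$, this gives $\xtr_k\ge1/C$. Any decrease leaves $\xi_k\ge(1-\epsilon_\xi)\xtr_k$, so $1/C\le\xi_k\le\xi_{-1}$. Part (c) now follows from the monotonicity of $\{\tau_k\}$ and $\{\xi_k\}$ and the upper bound on $\beta_k$.
\end{proof}

The next lemma is where the value $1/2$ enters. It is the coefficient of the curvature term in \eqref{eq.tan}, a condition that \cite{CRZ} adapts from the deterministic method of \cite{CNW}.

\begin{lemma}\label{lem.drop}
Suppose that $\tau_k<\tau_{k-1}$. If $\sigma_u\le1/2$, then $\tau_{k-1}G_k\ge1/C$. If $\sigma_u<1/2$, then $\tau_kG_k\ge1/C$.
\end{lemma}
\begin{proof}
The pair passes Test~2 and fails Test~1, so $c_k\ne0$ and
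\begin{equation}\label{eq.fail}
  \tau_{k-1}(g_k^Td_k+\sigma_uQ_k)>D_k-\sigma_c\Delta_k\ge(\epsilon_r-\sigma_c)\omega_1\|c_k\|>0.
\end{equation}
We claim that
\begin{equation}\label{eq.half}
  g_k^Td_k+\tfrac12Q_k\le CG_k\|c_k\|.
\end{equation}
If the first alternative in \eqref{eq.tan} holds, then $\|d_k\|\le C\|c_k\|$ and $Q_k\le C\|c_k\|^2\le C\|c_k\|$, which gives \eqref{eq.half}. If the second holds, then $Q_k=u_k^TH_ku_k$ and
\[
  g_k^Td_k+\tfrac12Q_k\le g_k^Tv_k-v_k^TH_ku_k+\kappa_v\|v_k\|,
\]
so \eqref{eq.half} follows from Lemmas~\ref{lem.la}(a) and~\ref{lem.basic}(b).

For $\sigma_u\le1/2$, the first assertion follows from \eqref{eq.fail} and \eqref{eq.half}. For $\sigma_u<1/2$, the same inequalities give $(\tfrac12-\sigma_u)Q_k\le CG_k\|c_k\|$, and hence $0<g_k^Td_k+Q_k\le CG_k\|c_k\|$. Since $D_k\ge\epsilon_r\omega_1\|c_k\|$, we conclude that $\tau_k\ge(1-\epsilon_\tau)\ttr_k\ge1/(CG_k)$.
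\end{proof}

The merit parameter may thus vanish, but for $\sigma_u\le1/2$ it cannot do so quickly.

\begin{lemma}\label{lem.tau}
\begin{itemize}
\item[(a)] If $\sigma_u<1/2$, then $\E[1/\tau_{k-1}]\le C\sqrt{k+1}$ for all $k$. If also the noise is bounded, then $\{\tau_k\}$ is bounded below by a positive constant.
\item[(b)] If $\sigma_u\le1/2$, then $\sum_k\tau_{k-1}^2=\infty$ almost surely. If also the noise is bounded, then $\{\tau_k\}$ is eventually constant in every run.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), Lemma~\ref{lem.drop} gives $1/\tau_{k-1}\le C(1+\max_{j<k}G_j)$, and $\E[\max_{j<k}G_j]\le(\sum_{j<k}\E G_j^2)^{1/2}\le C\sqrt k$.

For (b), Lemma~\ref{lem.drop} and Markov's inequality give $\mathbb P[\tau_k<\tau_{k-1}\,|\,\Fcal_k]\le C\tau_{k-1}^2$. By L\'evy's extension of the Borel--Cantelli lemma \cite[Theorem~12.15]{Williams}, almost surely only finitely many events of an adapted sequence occur when their conditional probabilities have a finite sum. So on $\{\sum\tau_{k-1}^2<\infty\}$ the sequence $\{\tau_k\}$ is almost surely eventually a positive constant, which forces this event to have probability zero. With bounded noise, a decrease requires $\tau_{k-1}$ to exceed a positive constant, and each decrease multiplies it by at most $1-\epsilon_\tau$. Hence there are finitely many.
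\end{proof}

\subsection{Convergence analysis for Algorithm~\ref{alg.sisqo}}\label{sec.conv1}

As in \cite{ONeill}, we measure progress with a merit function whose weight appears only in the analysis. The step size depends on $g_k$ through $a_k$. We replace $a_k$ by $a_{k-1}$ and let the differences telescope, as is done for adaptive gradient methods \cite{CLSH}. The sequence $\{\beta_k\}$ may be random, with $\beta_k$ being $\Fcal_k$-measurable.

\begin{theorem}\label{th.bound}
For any choice of the parameters of Algorithm~\ref{alg.sisqo}, the following hold.
\begin{itemize}
\item[(i)] For every stopping time $N\le\infty$ of $\{\Fcal_k\}$,
\begin{equation}\label{eq.bound}
  \E\sum_{k<N}\beta_k\tau_{k-1}\chi_k\le C\Big(1+\E\sum_{k<N}\beta_k^2(\tau_{k-1}+\theta)\Big).
\end{equation}
\item[(ii)] If $\E\sum_k\beta_k^2<\infty$, then, almost surely, $\chi_k\to0$ on the event $\{\sum_k\beta_k\tau_{k-1}=\infty\}$, and $\{x_k\}$ converges on its complement.
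\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{eq.u}, \eqref{eq.tol}, Lemma~\ref{lem.la}, and the inequality $q_k^TW_k\rho_k\le\|q_k\|^2/(2M_H)+C\|\rho_k\|^2$, there is a constant $C_1$ such that
\[
  \nabla f_k^Td_k\le-\frac{\|q_k\|^2}{2M_H}-q_k^TW_kw_k+C_1\|c_k\|+C\beta_k.
\]
Writing $c_k+\alpha_kJ_kd_k=(1-\alpha_k)c_k+\alpha_k(c_k+J_kv_k)+\alpha_kr_k$ and using $|1-\alpha|\le1-\alpha+2\alpha^2$, we also have
\[
  \|c_k+\alpha_kJ_kd_k\|\le\|c_k\|-\alpha_k\omega_1\|c_k\|+\kappa_r\alpha_k\beta_k+2\alpha_k^2\|c_k\|.
\]
Let $\psi=f-\inf_\Xcal f+\mu\|c\|\ge0$ with $\mu=(C_1+1)/\omega_1$, and let $\varepsilon_k=\beta_k^2(a_{k-1}+\theta)$. Since $\alpha_k\le(a_{k-1}+\theta)\beta_k$, both $\alpha_k\beta_k$ and $\alpha_k^2$ are at most $C\varepsilon_k$. The Lipschitz continuity of $\nabla f$ and $J$ and Lemma~\ref{lem.basic}(b) then give
\[
  \psi_{k+1}\le\psi_k-\alpha_kY_k+C\varepsilon_kG_k^2,\quad\text{where}\quad Y_k=\frac{\|q_k\|^2}{2M_H}+\|c_k\|+q_k^TW_kw_k.
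\]
Here $|Y_k|\le CG_k$ and $\E_kY_k\ge\chi_k/C$. Moreover, $|\alpha_k-a_{k-1}\beta_k|\le(a_{k-1}-a_k)\beta_k+\theta\beta_k^2$ and $\beta_kG_k\le1+\beta_k^2G_k^2$, so
\[
  |\alpha_k-a_{k-1}\beta_k|\,|Y_k|\le C_2(a_{k-1}-a_k)+C\varepsilon_kG_k^2
\]
for a constant $C_2$. The nonnegative variables $V_k=\psi_k+C_2a_{k-1}$ therefore satisfy
\[
  \E_kV_{k+1}\le V_k-a_{k-1}\beta_k\chi_k/C+C\varepsilon_k.
\]
Multiply by the indicator of $\{k<N\}\in\Fcal_k$, take expectations, sum over $k<K$, and let $K\to\infty$. With Lemma~\ref{lem.basic}(c), this proves (i).

For (ii), part (i) with $N=\infty$ shows that $\sum\beta_k\tau_{k-1}\chi_k<\infty$ almost surely. Also, $\|x_{k+1}-x_k\|\le C(\beta_k\tau_{k-1}+\beta_k^2)G_k$, and $\sum\beta_k^2G_k$ has finite expectation. Apply Lemma~\ref{lem.path} with $t_k=\beta_k\tau_{k-1}$ and $o_i=C\sum_{k\ge i}\beta_k^2G_k$.
\end{proof}

Since $\chi$ is bounded, almost-sure convergence implies convergence in expectation. Thus part (ii) already strengthens the diminishing step size result of \cite{CRZ}, for every $\sigma_u$. The constant step size result has the following unconditional counterparts.

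\begin{corollary}\label{cor.const}
Let $\beta_k\equiv\beta$.
\begin{itemize}
\item[(a)] If $\sigma_u<1/2$ and the noise is bounded, then $\frac1K\sum_{k<K}\E\chi_k=O(\beta+1/(\beta K))$.
\item[(b)] If $\sigma_u\le1/2$ and $\theta=0$, then for any $S\ge\tau_{-1}$ the index $N=\min\{K:\sum_{k<K}\tau_{k-1}\ge S\}$ is almost surely finite, and
\[
  \E\left[\frac{\sum_{k<N}\tau_{k-1}\chi_k}{\sum_{k<N}\tau_{k-1}}\right]\le C\Big(\beta+\frac1{\beta S}\Big).
\]
\end{itemize}
\end{corollary}
\begin{proof}
Part (a) follows from \eqref{eq.bound} and Lemma~\ref{lem.tau}(a). In (b), $N$ is a stopping time, it is finite by Lemma~\ref{lem.tau}(b), and $S\le\sum_{k<N}\tau_{k-1}\le2S$. Now use \eqref{eq.bound}.
\end{proof}

We come to our main result on SISQO. Call a choice of the parameters and of $\{\beta_k\}$ \emph{convergent} if $\chi_k\to0$ almost surely whenever Assumptions~\ref{ass.main}--\ref{ass.H} hold, whichever normal directions, acceptable pairs, and step sizes are used. Call it \emph{convergent for bounded noise} if this is true whenever the noise is also bounded. Besides prescribed sequences, we consider the rule
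\begin{equation}\label{eq.rule}
  \beta_k=\bar\beta\,\frac{\tau_{-1}\tau_{k-1}}{\sum_{i=0}^k\tau_{i-1}^2},
\end{equation}
where $\bar\beta\in(0,1]$ and $2(1-\eta)\bar\beta\xi_{-1}\tau_{-1}\le\Gamma$. It gives $\beta_k\le\bar\beta$, so it is permitted by Algorithm~\ref{alg.sisqo}.

\begin{theorem}\label{th.main}
Fix the parameters of Algorithm~\ref{alg.sisqo}.
\begin{itemize}
\item[(a)] A deterministic sequence with $\sum_k\beta_k^2<\infty$ is convergent if and only if
\[
  \sigma_u<\tfrac12\quad\text{and}\quad\sum_k\frac{\beta_k}{\sqrt{k+1}}=\infty.
\]
\item[(b)] Such a sequence is convergent for bounded noise if and only if $\sigma_u\le\frac12$ and $\sum_k\beta_k=\infty$.
\item[(c)] The rule \eqref{eq.rule} is convergent if and only if $\sigma_u\le\frac12$.
\end{itemize}
\end{theorem}
\begin{proof}
Necessity follows from Propositions~\ref{prop.step} and~\ref{prop.sigma} below. For sufficiency, by Theorem~\ref{th.bound}(ii), we need $\E\sum\beta_k^2<\infty$ and $\sum\beta_k\tau_{k-1}=\infty$ almost surely.

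(a) Let $B_K=\sum_{k<K}\beta_k/\sqrt{k+1}$. By the Cauchy--Schwarz inequality,
\[
  B_K^2\le\Big(\sum_{k<K}\beta_k\tau_{k-1}\Big)\Big(\sum_{k<K}\frac{\beta_k}{(k+1)\tau_{k-1}}\Big).
\]
By Lemma~\ref{lem.tau}(a), the last factor has expectation at most $CB_K$. Hence $\E[1/\sum_{k<K}\beta_k\tau_{k-1}]\le C/B_K\to0$, and the series diverges almost surely.

(b) By Lemma~\ref{lem.tau}(b), $\{\tau_k\}$ is eventually constant.

(c) Put $t_k=\tau_{k-1}/\tau_{-1}$ and $S_k=\sum_{i\le k}t_i^2$, so that $\beta_k=\bar\beta t_k/S_k$ and $S_0=1$. In every run,
\[
  \sum_k\beta_k^2\le\bar\beta^2\Big(1+\sum_{k\ge1}\Big(\frac1{S_{k-1}}-\frac1{S_k}\Big)\Big)\le2.
\]
By Lemma~\ref{lem.tau}(b), $S_k\to\infty$ almost surely. In that case $\sum_{k=i+1}^jt_k^2/S_k\ge1-S_i/S_j\to1$ as $j\to\infty$, for every $i$. Thus $\sum\beta_k\tau_{k-1}=\bar\beta\tau_{-1}\sum t_k^2/S_k$ diverges.
\end{proof}

For example, when $\sigma_u<1/2$, the sequence $\beta_k=\bar\beta/(\sqrt{k+1}\,\log(k+3))$ is convergent, while none of the usual choices $\bar\beta(k+1)^{-a}$ with $a\in(1/2,1]$ is.

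\subsection{Convergence analysis for Algorithm~\ref{alg.fixed}}\label{sec.conv2}

Here $c$ need not be bounded. The solver's steps can violate the linearized constraints to first order, so the exact penalty function is no longer suitable. We use a truncated version of Fletcher's function \cite{Fletcher},
\[
  \Phi(x)=f(x)+\yls(x)^T\Pi(c(x)),
\]
where $\Pi$ is the projection onto the unit ball of $\R^m$. It is Lipschitz continuous and bounded below on $\Xcal$. Although it need not be differentiable, it admits the following expansion.

\begin{lemma}\label{lem.phi}
For all $x,x'\in\Xcal$, with $d=x'-x$,
\[
  \Phi(x')-\Phi(x)\le q(x)^Td+C(\|d\|^2+\bar c(x)^2).
\]
\end{lemma}
\begin{proof}
If $\|c(x)\|\le1$ and $\|c(x')\|\le1$, then
\begin{align*}
  \Phi(x')-\Phi(x)&=f(x')-f(x)+\yls(x)^T(c(x')-c(x))+(\yls(x')-\yls(x))^Tc(x')\\
  &\le q(x)^Td+C\|d\|^2+C\|d\|(\bar c(x)+\|d\|).
\end{align*}
Otherwise $1\le\bar c(x)+C\|d\|$, and so $\Phi(x')-\Phi(x)-q(x)^Td\le C\|d\|\le C\|d\|(\bar c(x)+\|d\|)$. In both cases Young's inequality completes the proof.
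\end{proof}

We next quantify the effect of the normal step.

\begin{lemma}\label{lem.normal}
There is a constant $\omega_2\in(0,1/2]$ such that, for all $k$,
\begin{equation}\label{eq.crec}
  \|s_k\|\le C\bar c_k\quad\text{and}\quad\|c_{k+1}\|\le\|c_k\|-\omega_2\bar c_k+C\|p_k\|.
\end{equation}
\end{lemma}
\begin{proof}
If $c_k=0$, then $s_k=0$ and the claim follows from the Lipschitz continuity of $c$. Let $c_k\ne0$. Since $\Delta_k\le\|J_k\|\|v_k\|$, we have $\|s_k\|\le\min\{\|v_k\|,\|J_k\|/(2\Gamma)\}\le C\bar c_k$. By Lemma~\ref{lem.la}(a),
\[
  \nu_k\Delta_k=\min\{\Delta_k,\Delta_k^2/(2\Gamma\|v_k\|^2)\}\ge2\omega_2\bar c_k
\]
for a constant $\omega_2\in(0,1/2]$. Also, $\Gamma\|s_k\|^2\le\nu_k\Delta_k/2$ and, by convexity, $\|c_k+J_ks_k\|\le\|c_k\|-\nu_k\Delta_k$. Therefore
\[
  \|c_{k+1}\|\le\|c_k+J_ks_k\|+C\|p_k\|+\Gamma\|s_k\|^2+\Gamma\|p_k\|^2\le\|c_k\|-\omega_2\bar c_k+C\|p_k\|+\Gamma\|p_k\|^2.
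\]
This proves the claim when $\|p_k\|\le1$. When $\|p_k\|>1\ge\bar c_k$, it follows from $\|c_{k+1}\|\le\|c_k\|+C(\|s_k\|+\|p_k\|)$.
\end{proof}

Let $m_k=[\hat A_k^{-1}e_k]_x$ be the primal step still owed by the unfinished system. It is $\Fcal_k$-measurable and is never computed. The step taken and the step owed together behave like an exact step in expectation.

\begin{lemma}\label{lem.debt}
With $\Lambda_{-1}=0$, the following hold for all $k$ and $K$.
\begin{itemize}
\item[(a)] $\|p_k\|+\|m_{k+1}\|\le C\Lambda_k$ and $\Lambda_k\le\|b_k\|+\lambda\Lambda_{k-1}$.
\item[(b)] $\sum_{k<K}\E\Lambda_k^2\le C(1-\lambda)^{-2}\sum_{k<K}\beta_k^2$.
\item[(c)] $\E_k[p_k+m_{k+1}]=m_k-\beta_kW_kq_k$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\|\hat b_k\|=\Lambda_k$ and $\|e_{k+1}\|\le\lambda\Lambda_k$, and $\hat A_{k+1}$ is one of $A_0,\dots,A_k$. So (a) follows from Lemma~\ref{lem.la}(b). By (a) and Minkowski's inequality, $(1-\lambda)(\sum_{k<K}\Lambda_k^2)^{1/2}\le(\sum_{k<K}\|b_k\|^2)^{1/2}$, which gives (b). Whatever the solver returns, $p_k+m_{k+1}=[\hat A_{k+1}^{-1}\hat b_k]_x$. Averaging over the selection, given $\Fcal_k$ and $g_k$, yields $[A_k^{-1}b_k]_x+m_k=-\beta_kW_kg_k+m_k$. Averaging over $g_k$ proves (c).
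\end{proof}

\begin{theorem}\label{th.fixed}
For every $\lambda\in[0,1)$ and every solver satisfying \eqref{eq.forcing}, Algorithm~\ref{alg.fixed} satisfies, for all $K\ge1$,
\begin{equation}\label{eq.fixed}
  \sum_{k<K}\E[\beta_k\chi_k+\bar c_k^2]\le C\Big(1+\frac1{(1-\lambda)^2}\sum_{k<K}\beta_k^2\Big).
\end{equation}
In particular, the following hold.
\begin{itemize}
\item[(i)] If $\beta_k\equiv\beta$, then $\frac1K\sum_{k<K}\E\chi_k\le C\big(\beta(1-\lambda)^{-2}+1/(\beta K)\big)$. This is $O(K^{-1/2})$ for $\beta=K^{-1/2}$.
\item[(ii)] If $\sum_k\beta_k=\infty$ and $\sum_k\beta_k^2<\infty$, then $\chi_k\to0$ almost surely and in expectation.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\Theta(t)=\int_0^t\min\{s,1\}\,ds$ for $t\ge0$. This function is nondecreasing, its derivative is $1$-Lipschitz, and $\Theta'(\|c_k\|)=\bar c_k$. With $U_k=C\Lambda_k-\omega_2\bar c_k$, Lemmas~\ref{lem.normal} and~\ref{lem.debt}(a) and Young's inequality give
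\[
  \Theta(\|c_{k+1}\|)\le\Theta(\|c_k\|)+\bar c_kU_k+\tfrac12U_k^2\le\Theta(\|c_k\|)-\tfrac12\omega_2\bar c_k^2+C\Lambda_k^2,
\]
where we used $\omega_2\le1/2$. Next, $\|x_{k+1}-x_k\|\le C(\bar c_k+\Lambda_k)$, and $q_k^Ts_k=0$ because $s_k\in\Range(J_k^T)$. By Lemma~\ref{lem.phi} and the Lipschitz continuity of $q$, there is a constant $C_3$ such that
\[
  \Phi_{k+1}+q_{k+1}^Tm_{k+1}\le\Phi_k+q_k^T(p_k+m_{k+1})+C_3(\bar c_k^2+\Lambda_k^2).
\]
Define $V_k=\Phi_k+q_k^Tm_k+\mu\Theta(\|c_k\|)$ with $\mu=2(C_3+1)/\omega_2$. These variables are integrable by Lemma~\ref{lem.debt}(a),(b). By Lemmas~\ref{lem.debt}(c) and~\ref{lem.la}(c),
\[
  \E_kV_{k+1}\le V_k-\beta_k\|q_k\|^2/M_H-\bar c_k^2+C\,\E_k\Lambda_k^2.
\]
Since $V_K\ge-C(1+\Lambda_{K-1}^2)$, summation gives
\[
  \sum_{k<K}\E[\beta_k\|q_k\|^2+\bar c_k^2]\le C\Big(1+\sum_{k<K}\E\Lambda_k^2\Big).
\]
Lemma~\ref{lem.debt}(b) and $\beta_k\bar c_k\le\beta_k^2+\bar c_k^2$ now yield \eqref{eq.fixed}, and (i) follows.

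In case (ii), the series $\sum\beta_k\chi_k$, $\sum\bar c_k^2$, and $\sum\Lambda_k^2$ converge almost surely, so $c_i\to0$ and $\Lambda_i\to0$. Summing the recursions in \eqref{eq.crec} and Lemma~\ref{lem.debt}(a) gives
\[
  \omega_2\sum_{k=i}^{j-1}\bar c_k\le\|c_i\|+C\sum_{k=i}^{j-1}\Lambda_k\quad\text{and}\quad(1-\lambda)\sum_{k=i}^{j-1}\Lambda_k\le\Lambda_{i-1}+C\sum_{k=i}^{j-1}\beta_kG_k.
\]
Hence $\|x_j-x_i\|\le C(1-\lambda)^{-1}\big(\|c_i\|+\Lambda_{i-1}+\sum_{k=i}^{j-1}\beta_kG_k\big)$, and Lemma~\ref{lem.path} applies with $t_k=\beta_k$.
\end{proof}

Two MINRES iterations from zero on $\hat Az=\hat b$ leave a residual of norm at most
\[
  \|(I-\hat A^2/\|\hat A\|^2)\hat b\|\le(1-\operatorname{cond}(\hat A)^{-2})\|\hat b\|.
\]
By Lemma~\ref{lem.la}(b), they satisfy \eqref{eq.forcing} with one $\lambda<1$ for all $k$. If $v_k$ is the Cauchy step, every iteration therefore costs one stochastic gradient and a fixed number of matrix--vector products.

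The order $K^{-1/2}$ cannot be improved in dimension-independent bounds, even without constraints \cite{ACDFSW}. The methods of \cite{ONeill,OT} reach an average infeasibility of $O(1/K)$, whereas (i) gives $O(K^{-1/2})$. This difference is cheap to remove. By \eqref{eq.crec} with $p_k=0$, normal steps from the output point, provided they stay in $\Xcal$, have total length at most $C\|c\|$ and reduce $\|c\|$ geometrically once it is below one.

\section{Examples}\label{sec.examples}

In all examples, $c$ is affine, so any $\Gamma>0$ is a valid Lipschitz constant. We take $v_k=-J_k^+c_k$, $\alpha_k=\amin_k$, and $y_{k+1}=y_k+\delta_k$. Superscripts in parentheses denote coordinates.

\subsection{Necessity of the step size conditions}\label{sec.ex1}

\begin{proposition}\label{prop.step}
Fix the parameters of Algorithm~\ref{alg.sisqo} and a deterministic sequence with $\sum\beta_k/\sqrt{k+1}<\infty$. There is an instance with exact solves and $M_g=1$ in which $\{x_k\}$ converges to an infeasible point almost surely. If $\sum\beta_k<\infty$, the same is true without noise.
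\end{proposition}
\begin{proof}
Let $n=m=1$, $f=0$, $c(x)=x$, $x_0=1$, and $\Xcal=(0,2)$. The exact solution has $u_k=0$ and passes Test~2. We have $x_{k+1}=(1-\alpha_k)x_k$ with $\alpha_k\le\bar\alpha<1$, so the limit is positive whenever $\sum\alpha_k<\infty$. This proves the last assertion.

For the first, let $I_k$ be independent Bernoulli variables with mean $1/(k+2)$, and let $g_k=\sqrt{k+2}\,(1/(k+2)-I_k)$, which has mean zero and variance at most one. Lemma~\ref{lem.basic}(a) reads $\tau_kg_k+1\ge\sigma_c$. Hence $I_k=1$ implies $\tau_k\le2/\sqrt{k+2}$. Let $N_k=j+2$ for the largest $j\le k$ with $I_j=1$, and let $N_k=1$ if there is none. A telescoping product shows that $N_k$ is uniform on $\{1,\dots,k+2\}$. Since $\tau_k\le\max\{2,\tau_{-1}\}/\sqrt{N_k}$, we get $\E\tau_k\le C/\sqrt{k+1}$, and so $\E\sum\alpha_k\le C\sum\beta_k/\sqrt{k+1}<\infty$.
\end{proof}

\subsection{Necessity of the conditions on $\sigma_u$}\label{sec.ex2}

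In the next example the solver uses its freedom in two ways. Through $r_k$ it makes the constraint violation tiny but nonzero. Through $\rho_k$ it then returns a pair that fails Test~1 and passes Test~2, which causes a large drop in $\tau_k$.

\begin{proposition}\label{prop.sigma}
Fix the parameters of Algorithm~\ref{alg.sisqo} and $\varepsilon\in(0,1)$. Suppose that either
\begin{itemize}
\item[(A)] $\sigma_u>1/2$, and $\beta_k\ge\underline\beta_k(\tau_{k-1})$ for some deterministic positive functions $\underline\beta_k$, or
\item[(B)] $\sigma_u=1/2$, and $\{\beta_k\}$ is deterministic and square-summable.
\end{itemize}
Then there are an instance with $(n,m)=(3,1)$ and a choice of acceptable pairs with $\|\rho_k\|\le\kappa_\rho\beta_k$ such that, with probability at least $1-\varepsilon$, one has $\tau_k\to0$ and $\|q_k\|=1$ for all $k$. The law of $w_k$ depends only on $x_k$. It satisfies $\|w_k\|\le1$ in case (A) and $\E_k\|w_k\|^2\le3$ in case (B).
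\end{proposition}

Case (A) covers every deterministic sequence, including constant ones. It also covers \eqref{eq.rule}, for which $\beta_k\ge\bar\beta\tau_{k-1}/((k+1)\tau_{-1})$.

\begin{proof}
The run consists of stages $j=1,2,\dots$, where iterations in stage $j$ start with $\tau_{k-1}=\hat\tau_j$.

\textbf{Step 1: the stages.} Put $\bar\sigma=1-\sigma_c/\epsilon_r$ and $\hat\tau_1=\tau_{-1}$. Given $\hat\tau_j$, define
\[
  (\ell_j,\pi_j)=\begin{cases}(0,\ 1/2)&\text{in case (A)},\\(1/\hat\tau_j,\ \min\{1/2,\hat\tau_j^2\})&\text{in case (B)},\end{cases}
\]
as well as $n_j=1+\lceil\pi_j^{-1}\log(2^j/\varepsilon)\rceil$ and $T_j=n_1+\dots+n_j$. Let $B(T)=T$ in case (A) and $B(T)=\sum_{k<T}\beta_k$ in case (B). For $j\ge2$, choose $\hat\tau_j>0$ recursively so small that
\begin{equation}\label{eq.stage}
  \hat\tau_j\le\min\{1-\epsilon_\tau,\bar\sigma/2\}\,\hat\tau_{j-1}\quad\text{and}\quad\hat\tau_jB(T_j)\le2^{-j},
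\end{equation}
and, in case (A), also $\hat\tau_j\le(2\sigma_u-1)\bar\sigma\hat\tau_{j-1}$. In case (A) this is possible because $T_j$ does not depend on $\hat\tau_j$. In case (B) it is possible because $T_j=O(\hat\tau_j^{-2})$ as $\hat\tau_j\to0$, while square-summability gives $B(T)=o(\sqrt T)$. Let $\hat\beta_j>0$ be a deterministic lower bound for $\beta_k$ over all $k<T_j$ with $\tau_{k-1}=\hat\tau_j$.

\textbf{Step 2: the problem.} Fix $\zeta>\max\{\epsilon_u,2\xi_{-1}/\sigma_u\}$, and let $h=\zeta/\kappa^2$ and $H_k=\diag(h,\zeta,\zeta)$. Then $Q_k=u_k^TH_ku_k$. Let $\Xcal=\R^2\times(0,1)$, $c(x)=x^{(3)}$, and $f(x)=\varphi(x^{(1)})$, where
\[
  \varphi'(s)=\min\{1,\max\{0,1+L(s+R)\}\}\quad\text{and}\quad R=\frac{4\xi_{-1}}{h\Gamma}\sum_{j\ge1}\hat\tau_jB(T_j)<\infty.
\]
Assumptions~\ref{ass.main} and~\ref{ass.H} hold for these data, and $\nabla f=q=(1,0,0)$ wherever $x^{(1)}\ge-R$. Start from $x_0=(0,0,t_0)$, where $0<t_0<\min\{1,\sigma_c/(\sigma_u\zeta\tau_{-1})\}$. For numbers $\gamma_j\in(0,1]$, define the levels
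\begin{equation}\label{eq.level}
  t_j=\frac{\hat\tau_{j+1}\gamma_j^2}{h(\bar\sigma-\hat\tau_{j+1}\ell_j)}\qquad(j\ge1),
\end{equation}
which are positive by \eqref{eq.stage}. Choose $t_0,\gamma_1,\gamma_2,\dots$ in turn, so small that $\kappa\gamma_j\le\kappa_\rho\hat\beta_j$, that $t_j<(1-\bar\alpha)t_{j-1}$, and that each $t_{j-1}$ meets the smallness requirement of Step~3.

If $x_k^{(3)}=t_j$ for some $j\ge1$, let $w_k=\hat w_j:=(\gamma_j-1,0,-\ell_j)$ with probability $\pi_j$, and let $w_k=-\pi_j\hat w_j/(1-\pi_j)$ otherwise. At all other points let $w_k=0$. This noise has mean zero and second moment at most $2\pi_j(1+\ell_j^2)\le3$, and its norm is at most one in case (A). Call an iteration \emph{special} if $w_k=\hat w_j$, and \emph{ordinary} otherwise.

The run will keep $0<c_k\le t_0$. By Lemma~\ref{lem.basic}(a), the numerator of $\xtr_k$ is then at least
\[
  \sigma_u\zeta\tau_k\|u_k\|^2+\sigma_cc_k\ge\sigma_u\zeta\tau_k(\|u_k\|^2+c_k^2)\ge\tfrac12\sigma_u\zeta\tau_k\|d_k\|^2,
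\]
so $\xi_k=\xi_{-1}$ throughout. In Steps 3 and 4 we suppose that $k<T_j$, $\tau_{k-1}=\hat\tau_j$, $t_j\le c_k\le t_{j-1}$, and $x_k^{(1)}\ge-R$. The solver always chooses $\delta_k$ so that $\rho_k^{(3)}=0$.

\textbf{Step 3: ordinary iterations.} Here $g_k=(g,0,g')$ with $g\in[1,2]$ and $g'\in[0,2]$. Put $\alpha=2(1-\eta)\beta_k\xi_{-1}\hat\tau_j/(\hat\tau_jL+\Gamma)$. The solver returns
\[
  u_k=(-g/h,0,r),\quad\text{where}\quad r=c_k+(t_j-c_k)/\alpha.
\]
Then $\rho_k=0$, $r_k=r$, and $|r|\le2t_{j-1}/\alpha$. Test~1 is passed if $|r|\le\kappa_r\hat\beta_j$ and
\begin{gather*}
  -\frac{g^2}{2h}+(g'-\zeta c_k)r+\frac\zeta2r^2\le0,\\
  (1-\sigma_u)\hat\tau_j\frac{g^2}h+(1-\sigma_c)c_k\ge|r|+\hat\tau_jg'(r-c_k)+\sigma_u\hat\tau_j\zeta r^2.
\end{gather*}
These inequalities are strict at $c_k=r=0$, uniformly in $(g,g')$, and $\alpha$ has a positive lower bound determined by $\hat\tau_j$ and $\hat\beta_j$. So they hold once $t_{j-1}$ is below a threshold that does not depend on the $\gamma_i$. This is the smallness requirement. It follows that $\tau_k=\hat\tau_j$, $\alpha_k=\alpha$, and $c_{k+1}=t_j$.

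\textbf{Step 4: special iterations.} Here $c_k=t_j$ and $g_k=(\gamma_j,0,-\ell_j)$, and the previous iteration was ordinary. The solver returns
\[
  u_k=(-\gamma_j/h,\ \kappa\gamma_j/\zeta,\ 0).
\]
Then $r_k=0$, $\rho_k=(0,\kappa\gamma_j,0)$, $Q_k=2\gamma_j^2/h$, and $g_k^Td_k=-\gamma_j^2/h+\ell_jt_j$. The two vectors in \eqref{eq.dual} have first coordinates $\gamma_j$ and at least $1$, so \eqref{eq.dual} holds. We have $\|\rho_k\|\le\kappa_\rho\beta_k$ by the choice of $\gamma_j$. The quadratic expression in \eqref{eq.tan} equals zero, and $D_k=\Delta_k=t_j$. Hence Test~2 is passed. Test~1 would require
\[
  \hat\tau_j\big((2\sigma_u-1)\gamma_j^2/h+\ell_jt_j\big)\le(1-\sigma_c)t_j.
\]
The left side equals $t_j$ in case (B). In case (A) it is at least $\hat\tau_{j+1}\gamma_j^2/(h\bar\sigma)=t_j$. So Test~1 fails. By \eqref{eq.level}, $\ttr_k=\bar\sigma t_j/(\gamma_j^2/h+\ell_jt_j)=\hat\tau_{j+1}$, and by \eqref{eq.stage}, $\tau_k=\hat\tau_{j+1}$. Finally, $c_{k+1}=(1-\alpha_k)t_j\in(t_{j+1},t_j)$, so stage $j+1$ begins with a noise-free iteration.

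\textbf{Step 5: conclusion.} After the first iteration of stage $j$, each iteration is special with probability $\pi_j$. The stage is therefore unfinished after $n_j$ iterations with probability at most $(1-\pi_j)^{n_j-1}\le\varepsilon2^{-j}$. If this ever happens, the solver returns exact solutions from then on; they pass Test~2 and keep $c_k\in(0,t_0]$. Until it happens, every iteration of stage $j$ has index below $T_j$ and changes $x^{(1)}$ by at most $2\alpha_k/h\le4\xi_{-1}\beta_k\hat\tau_j/(h\Gamma)$. By induction and the definition of $R$, the suppositions of Steps 3 and 4 remain valid. With probability at least $1-\varepsilon$ all stages finish on time, and then $\tau_k\to0$ and $q_k=(1,0,0)$ for all $k$.
\end{proof}

In case (A) the dual iterates are bounded and $c_k\ne0$ for all $k$. Each returned pair can be viewed as the first iterate of a solver whose later iterates are exact. The example thus also meets the assumptions that \cite{CRZ} makes on the solver and on the dual iterates.

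\subsection{Residual tolerances}

The last two examples use $f(x)=\frac12(x^{(1)})^2$ and $c(x)=x^{(3)}$ on $\Xcal=(-2,2)\times\R\times(-1,1)$, with $L=1$, $\epsilon_u<1$, $\xi_{-1}\le1$, and $y_0=0$.

The first shows that the powers of $\beta_k$ in \eqref{eq.tol} cannot be lowered. Let $H_k=I$, let $x_0=(a,0,b)$ with small $a,b>0$, and let $w_k=(0,\pm1,0)$ with equal probabilities. The pair $u_k=-w_k+(0,0,b)$, $\delta_k=0$ has $d_k=-w_k$, $\|\rho_k\|=a$, and $r_k=b$. Condition \eqref{eq.dual} holds if $a\le\kappa$, the quadratic expression in \eqref{eq.tan} equals $-\frac12(1+b^2)$, and \eqref{eq.mr} reads $\tau_{-1}\ge\sigma_u\tau_{-1}(1+b^2)+\sigma_cb$, which holds for small $b$. If residuals of sizes $a$ and $b$ are allowed, then $\chi_k=a^2+b$ for all $k$. The $O(\beta)$ limit in Corollary~\ref{cor.const} thus requires $a=O(\sqrt\beta)$ and $b=O(\beta)$.

The second shows that Theorem~\ref{th.fixed} has no analogue for SISQO.

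\begin{proposition}\label{prop.minres}
Let $\lambda\in(0,1)$, and replace \eqref{eq.tol} by the requirement that the relative residual be at most $\lambda$. Let the solver be MINRES, started at zero and stopped at the first acceptable pair. There is an instance with bounded noise such that, for every deterministic sequence with $\sum\beta_k=\infty$,
\[
  \liminf_{K\to\infty}\ \frac{\sum_{k<K}\beta_k\E\chi_k}{\sum_{k<K}\beta_k}>0.
\]
\end{proposition}
\begin{proof}
Let $x_0=0$ and $H_k=H=\diag(1,h,1)$ with $h=1+\frac12\min\{\lambda,\kappa\}$. Let the $w_k$ be independent and uniform on the four points $(1,\pm1,0)$ and $(-1,\pm2,0)$. While $c_k=y_k=0$, the first MINRES iterate is $u_k=-t_kg_k$, $\delta_k=0$, where $t_k=g_k^THg_k/\|Hg_k\|^2\in(0,1]$, and it keeps $c_{k+1}=y_{k+1}=0$. Its residual is at most $\|g_k-Hg_k\|\le\min\{\lambda,\kappa\}$, while $\|g_k\|\ge1$, so both residual conditions hold. By the Cauchy--Schwarz inequality, $u_k^THu_k\le-g_k^Tu_k$, so \eqref{eq.tan} and \eqref{eq.mr} hold. Thus Test~1 is passed, $\xtr_k=1/t_k\ge1$, and $\alpha_k=a_{-1}\beta_k$.

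The first coordinate obeys $x_{k+1}^{(1)}=x_k^{(1)}-\alpha_kt_k(x_k^{(1)}+w_k^{(1)})$, so it stays in $[-1,1]$. Its conditional mean increment is $-\alpha_kD(x_k^{(1)})$ for a smooth function $D$ with
\[
  D(0)=\frac12\Big(\frac{1+h}{1+h^2}-\frac{1+4h}{1+4h^2}\Big)=\frac{3h(h-1)}{2(1+h^2)(1+4h^2)}>0.
\]
Since $|\sum_{k<K}\alpha_k\E D(x_k^{(1)})|=|\E x_K^{(1)}|\le1$, we get $D(0)\sum_{k<K}\alpha_k\le1+C\sum_{k<K}\alpha_k\E|x_k^{(1)}|$. The claim follows from $\chi_k=(x_k^{(1)})^2$ and Jensen's inequality.
\end{proof}

\section{Conclusion}\label{sec.conclusion}

The hypothesis on the merit parameter in the convergence theory of SISQO can be replaced by conditions that the user controls. It suffices to take $\sigma_u<1/2$ and either a square-summable sequence with $\sum\beta_k/\sqrt{k+1}=\infty$ or the rule \eqref{eq.rule}, and these conditions are sharp in the sense of Theorem~\ref{th.main}. The need for increasingly accurate solves is inherent in SISQO, but it disappears when one unfinished system is kept in memory.

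Some questions remain. The example for $\sigma_u\ge1/2$ uses a worst-case solver, and we do not know whether MINRES can produce the same stall. We do not claim that the dependence on $1-\lambda$ in Theorem~\ref{th.fixed} is optimal, and we have not tested Algorithm~\ref{alg.fixed} numerically. All of our results retain the uniform rank condition on the Jacobian.

\begin{thebibliography}{99}

\bibitem{ACDFSW} Y.~Arjevani, Y.~Carmon, J.~C. Duchi, D.~J. Foster, N.~Srebro, and B.~Woodworth. Lower bounds for non-convex stochastic optimization. \emph{Mathematical Programming}, 199:165--214, 2023.

\bibitem{BBZ} A.~S. Berahas, R.~Bollapragada, and B.~Zhou. An adaptive sampling sequential quadratic programming method for equality constrained stochastic optimization. arXiv:2206.00712, 2022.

\bibitem{BCRZ} A.~S. Berahas, F.~E. Curtis, D.~P. Robinson, and B.~Zhou. Sequential quadratic optimization for nonlinear equality constrained stochastic optimization. \emph{SIAM Journal on Optimization}, 31(2):1352--1379, 2021.

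\bibitem{BT} D.~P. Bertsekas and J.~N. Tsitsiklis. Gradient convergence in gradient methods with errors. \emph{SIAM Journal on Optimization}, 10(3):627--642, 2000.

\bibitem{CLSH} X.~Chen, S.~Liu, R.~Sun, and M.~Hong. On the convergence of a class of Adam-type algorithms for non-convex optimization. In \emph{International Conference on Learning Representations}, 2019.

\bibitem{CJW} F.~E. Curtis, X.~Jiang, and Q.~Wang. Almost-sure convergence of iterates and multipliers in stochastic sequential quadratic optimization. arXiv:2308.03687, 2023.

\bibitem{CNW} F.~E. Curtis, J.~Nocedal, and A.~W\"achter. A matrix-free algorithm for equality constrained optimization problems with rank-deficient Jacobians. \emph{SIAM Journal on Optimization}, 20(3):1224--1249, 2009.

\bibitem{COR} F.~E. Curtis, M.~J. O'Neill, and D.~P. Robinson. Worst-case complexity of an SQP method for nonlinear equality constrained stochastic optimization. arXiv:2112.14799.

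\bibitem{CRZ} F.~E. Curtis, D.~P. Robinson, and B.~Zhou. Inexact sequential quadratic optimization for minimizing a stochastic objective function subject to deterministic nonlinear equality constraints. arXiv:2107.03512, July 2021.

\bibitem{CRZ24} F.~E. Curtis, D.~P. Robinson, and B.~Zhou. A stochastic inexact sequential quadratic optimization algorithm for nonlinear equality-constrained optimization. \emph{INFORMS Journal on Optimization}, 2024. doi:10.1287/ijoo.2022.0008.

\bibitem{DES} R.~S. Dembo, S.~C. Eisenstat, and T.~Steihaug. Inexact Newton methods. \emph{SIAM Journal on Numerical Analysis}, 19(2):400--408, 1982.

\bibitem{FNMK} Y.~Fang, S.~Na, M.~W. Mahoney, and M.~Kolar. Fully stochastic trust-region sequential quadratic programming for equality-constrained optimization problems. arXiv:2211.15943, 2022.

\bibitem{FE} M.~Filippone and R.~Engler. Enabling scalable stochastic gradient-based inference for Gaussian processes by employing the Unbiased LInear System SolvEr (ULISSE). arXiv:1501.05427, 2015.

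\bibitem{Fletcher} R.~Fletcher. A class of methods for nonlinear programming with termination and convergence properties. In J.~Abadie, editor, \emph{Integer and Nonlinear Programming}. North-Holland, 1970.

\bibitem{NM} S.~Na and M.~W. Mahoney. Statistical inference of constrained stochastic optimization via sketched sequential quadratic programming. arXiv:2205.13687, 2022.

\bibitem{OTC} Y.~Ollivier, C.~Tallec, and G.~Charpiat. Training recurrent networks online without backtracking. arXiv:1507.07680, 2015.

\bibitem{ONeill} M.~J. O'Neill. A two stepsize SQP method for nonlinear equality constrained stochastic optimization. arXiv:2408.16656, 2024.

\bibitem{OT} M.~J. O'Neill and A.~Tang. Complexity of an inexact stochastic SQP algorithm for equality constrained optimization. arXiv:2604.14351, 2026.

\bibitem{PS} C.~C. Paige and M.~A. Saunders. Solution of sparse indefinite systems of linear equations. \emph{SIAM Journal on Numerical Analysis}, 12(4):617--629, 1975.

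\bibitem{PWBPC} A.~Potapczynski, L.~Wu, D.~Biderman, G.~Pleiss, and J.~P. Cunningham. Bias-free scalable Gaussian processes via randomized truncations. arXiv:2102.06695, 2021.

\bibitem{SCJ} S.~U. Stich, J.-B. Cordonnier, and M.~Jaggi. Sparsified SGD with memory. In \emph{Advances in Neural Information Processing Systems}, 2018.

\bibitem{WFN} H.~Wang, Y.~Fang, and S.~Na. TR-SSQP: A trust-region method for constrained stochastic optimization under heavy-tailed noise. arXiv:2609.30732, 2026.

\bibitem{Williams} D.~Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
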